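\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmstar}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\pa}{\partial}
\newcommand{\Cube}{\mathsf{Cube}}
\newcommand{\Mult}{\mathsf{Mult}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Lcolim}{Lcolim}

\title{The classification of multigerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
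\begin{document}

\begin{abstract}
Kottke and Melrose introduced bigerbes and multigerbes as multisimplicial line bundles over a locally split square or cube. We classify them in every degree and for every abelian band, with or without connection. On a fixed cube, multigerbes are classified by the cohomology of the base relative to the homotopy colimit of the other vertices. Triviality is detected by a relative refinement of the characteristic class. Contrary to the original statement, the class itself does not detect it, even for a decomposable bigerbe on the two-sphere. When the cube varies, the ordinary category of $n$-multigerbes and strong morphisms has the homotopy type of the entire $(n+1)$-groupoid of $n$-gerbes. This holds on any topological space, and in the smooth, holomorphic and algebraic settings.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A bundle gerbe on $X$, in the sense of Murray \cite{Mu}, is a line bundle with an associative product on the fiber square $Y^{[2]}$ of a map $Y\to X$ having local sections. Up to stable isomorphism it is determined by a class in $H^3(X;\bbZ)$ \cite{MS}. Kottke and Melrose \cite{KM} extended the notion to higher degrees, without the coherence data of Stevenson's bundle 2-gerbes \cite{St}, by replacing the map with a square or a cube. In this paper we classify their objects and show that nothing is lost by omitting the coherence data.

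A commutative square
\[
\begin{tikzcd}[sep=small]
Y_2\ar[d]& W\ar[l]\ar[d]\\ X& Y_1\ar[l]
\end{tikzcd}
\]
is \emph{locally split} if $Y_1\to X$, $Y_2\to X$ and $W\to Y_1\times_XY_2$ have local sections. Fiber products extend it to a bisimplicial space $W^{[\bullet,\bullet]}$, and a \emph{bigerbe} is a line bundle $L$ on $W^{[2,2]}$ with compatible gerbe products in the two directions. An \emph{$n$-multigerbe} is defined in the same way from a cube of spaces $X_S$, $S\subset\{1,\dots,n\}$, with $X_\emptyset=X$. It has a class $G(L)\in H^{n+2}(X;\bbZ)$.

The main theorem of \cite{KM} concerns $n=2$. It states that $G$ is natural, detects triviality and classifies bigerbes up to stable isomorphism, and it characterizes the classes carried by a given square. For general $n$ the theory is sketched in \cite[\S6]{KM}, where a representability criterion is stated without proof. Connections and generalized morphisms are deferred.

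Our first result describes all multigerbes on a given cube. Put
\[
\pa X=\hocolim_{|S|\ge1}X_S,\qquad \pa_2X=\hocolim_{|S|\ge2}X_S .
\]
For a square, $\pa X$ is the double mapping cylinder of $Y_1\leftarrow W\to Y_2$, and $\pa_2X=W$.

\begin{thmstar}[Thm.~\ref{T:fixed}, Thm.~\ref{T:triv}]
Fix a locally split $n$-cube of paracompact Hausdorff spaces.
\begin{enumerate}
\item[(i)] The group of isomorphism classes of multigerbes on the cube is $H^{n+2}(X,\pa X;\bbZ)$. A class in $H^{n+2}(X;\bbZ)$ is represented on the cube if and only if it vanishes on $\pa X$.
\item[(ii)] A multigerbe is trivial if and only if its image in $H^{n+2}(X,\pa_2X;\bbZ)$ vanishes. The isomorphism classes of its trivializations then form a torsor for $H^{n+1}(X,\pa_2X;\bbZ)$.
\end{enumerate}
The same holds for arbitrary spaces and any abelian sheaf $A$ in place of $\bbC^*$, with $H^{m}(\,\cdot\,;\bbZ)$ replaced by $H^{m-1}(\,\cdot\,;A)$.
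\end{thmstar}

Thus the complete obstruction to trivializing a bigerbe lies in $H^4(X,W;\bbZ)$. This corrects the assertion in \cite{KM} that $G(L)=0$ implies triviality. The decomposable bigerbe of two Hopf bundles over $S^2$ is a counterexample, as we check by hand in \S\ref{S:decomp}. There are counterexamples for every $n\ge2$ over every connected manifold (\S\ref{S:spherical}).

To include connections we allow the coefficients to be a complex of sheaves $K=(A\to K^1\to\cdots)$, such as the Deligne complex. A $K$-multigerbe carries a connection and one form for each proper subset of the $n$ directions. Let $\Mult_n(X;K)$ be the category of $K$-multigerbes on all locally split $n$-cubes over $X$, a morphism being a map of cubes covered by a structure preserving bundle map. This is an ordinary category. Our main result is that it nevertheless encodes all the higher morphisms of $n$-gerbes.

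\begin{thmstar}[Thm.~\ref{T:main}]
Let $X$ be a topological space, a smooth or complex manifold, or a scheme of finite type over a noetherian base. For all $n\ge1$ and all $K$, the nerve of $\Mult_n(X;K)$ is weakly equivalent to the space of $n$-gerbes on $X$ with coefficients in $K$. In particular
\[
\pi_i\,\Mult_n(X;K)\cong H^{n+1-i}(X;K)\qquad\text{for all } i\ge0 .
\]
\end{thmstar}

The stable classification in \cite{KM} corresponds to $i=0$, $n=2$ and $K=\bbC^*$. In the smooth case we also show that a multigerbe $L$ has a connection realizing any prescribed Deligne lift of $G(L)$, with no change of cube (Theorem~\ref{T:conn}).

Several related descriptions of cohomology are known. Schr\"oer \cite{Sc} represents sheaf cohomology classes of any degree by torsors on one term of a hypercovering. Roberts and Vozzo \cite{RV} develop connections on rigid bundle 2-gerbes and associate such a 2-gerbe to each bigerbe. Locally split cubes are instances of the higher extensions of \cite{EGV}, which are related to cohomology in semi-abelian categories in \cite{RVdL}. The models for our second theorem are Retakh's theorem on categories of extensions \cite{Re} and the cocycle categories of Jardine \cite{Ja,Lo}. We do not use these results. The proof of the first theorem is an application of cohomological descent \cite{De}. For the second, the difficulty is that multigerbes on one cube form only a groupoid, so all higher homotopy has to come from the category of cubes, which is not cofiltered. We compute the derived colimits over it by two vanishing arguments.

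Section~\ref{S:sheaf} fixes the conventions on spaces and cohomology. In \S\ref{S:multi} we define multigerbes with connection and identify them with cocycles in an explicit complex. Section~\ref{S:fixed} treats a fixed cube and \S\ref{S:cat} the category of all cubes. Examples are given in \S\ref{S:ex}.

\section{Sheaf theory}\label{S:sheaf}
\subsection{Locally split maps}

A \emph{space} is an object of one of the following sites, chosen once and for all. Each has a class of \emph{locally split} maps.
\begin{enumerate}
\item[(a)] Topological spaces, or compactly generated Hausdorff spaces, with open covers. A map is locally split if it has a section near each point of its target. To make the site essentially small we bound cardinalities by an arbitrarily large infinite cardinal.
\item[(b)] Second countable smooth manifolds, or complex manifolds, with open covers. The locally split maps are the surjective submersions.
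\item[(c)] Schemes of finite type over a noetherian base, with \'etale covers. The locally split maps are the smooth surjections.
\end{enumerate}
Sheaves are sheaves on the whole site, and $H^q(Y;F)$ is the usual sheaf cohomology of $Y$ with values in $F$. Only three properties are needed.
\begin{enumerate}
\item[(S1)] Locally split maps have local sections, include the isomorphisms and are closed under composition. Their pullbacks along arbitrary maps exist and are locally split.
\item[(S2)] The fold map $Y\sqcup Y\to Y$ is locally split, its pullbacks are fold maps, and $F(Y\sqcup Y)=F(Y)\times F(Y)$ for every sheaf $F$.
\item[(S3)] If $q>0$, each class in $H^q(Y;F)$ is killed by a locally split map $V\to Y$.
\end{enumerate}
For (S3), take the disjoint union of the members of a cover on which the class vanishes, after passing to a subcover of admissible size.

\subsection{Cohomology}

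Fix a complex of abelian sheaves
\[
K=(K^0\xrightarrow{\kappa}K^1\xrightarrow{\kappa}K^2\to\cdots),\qquad A=K^0 .
\]
We write $K=A$ if $K^k=0$ for all $k>0$. Choose a double complex $I^{k,q}$ with commuting differentials $\kappa$ and $\delta$ such that $(I^{k,\bullet},\delta)$ is an injective resolution of $K^k$, and is zero if $K^k=0$. The total complex $I(Y)$ computes the hypercohomology $H^\bullet(Y;K)$.

Let $Y\to Z$ be locally split, with fiber powers $Y^{[m]}$ and $Y^{[0]}=Z$. The complex of free abelian sheaves on the $Y^{[m]}$ is exact, since a local section contracts it locally. By injectivity,
\begin{equation}\label{E:descent}
0\to I^{k,q}(Z)\xrightarrow{d}I^{k,q}(Y)\xrightarrow{d}I^{k,q}(Y^{[2]})\xrightarrow{d}\cdots
\end{equation}
is exact, where $d$ is the alternating sum of the pullbacks.

Let $n\ge1$ and $N=\{1,\dots,n\}$. An \emph{$n$-cube} $\bX$ over $X$ is a commutative diagram of spaces $X_S$, $S\subset N$, with maps $X_S\to X_T$ for $T\subset S$ and with $X_\emptyset=X$. For $r=1,2$ set
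\[
R\Gamma(\pa_rX;A)=\holim_{|S|\ge r}R\Gamma(X_S;A),\qquad \pa X=\pa_1X .
\]
Define $H^\bullet(X,\pa_rX;A)$ as the cohomology of the homotopy fiber of $R\Gamma(X;A)\to R\Gamma(\pa_rX;A)$. Suppose that $A=\bbZ$ and that the vertices are paracompact Hausdorff and locally contractible. The natural comparison of sheaf and singular cochains \cite[Ch.~III]{Br} then identifies these groups with the singular cohomology of $X$ relative to the ordinary homotopy colimit.

\section{Multigerbes}\label{S:multi}
\subsection{Locally split cubes}

\begin{defn}[{\cite[\S6]{KM}}]
A cube $\bX$ is \emph{locally split} if for each $S\neq\emptyset$ the \emph{corner map} $X_S\to X_{<S}=\lim_{T\subsetneq S}X_T$ is locally split.
\end{defn}

The limits are taken in sheaves, and the next lemma shows inductively that they are spaces. Let $\Sigma$ be a finite simplicial complex, including the empty simplex, with a coloring $c$ of its vertices by $N$ which is injective on each simplex. Put $X(\Sigma)=\lim_{\sigma\in\Sigma}X_{c(\sigma)}$.

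\begin{lem}\label{L:complexes}
If $\bX$ is locally split, then $X(\Sigma)$ is a space and $X(\Sigma)\to X(\Sigma')$ is locally split for every subcomplex $\Sigma'$.
\end{lem}

\begin{proof}
We have $X(\{\emptyset\})=X$, and $X(\,\cdot\,)$ takes unions to fiber products. Attaching a simplex $\sigma$ along its boundary therefore amounts to pulling back the corner map $X_{c(\sigma)}\to X_{<c(\sigma)}=X(\pa\sigma)$. Use (S1) and induction on the number of simplices.
\end{proof}

For $\alpha\in\bbN_0^n$ let $\Sigma_\alpha$ be the join of $n$ discrete sets, the $j$th having $\alpha_j$ points of color $j$, and put $X^{[\alpha]}=X(\Sigma_\alpha)$. Write $e_j$ for the basis vectors, $e_S=\sum_{j\in S}e_j$, $\one=e_N$ and $\two=2e_N$. Then $X^{[e_S]}=X_S$. If $\alpha_j=0$, then $\Sigma_{\alpha+me_j}$ is the union of $m$ cones on $\Sigma_\alpha$. Hence $X^{[\alpha+me_j]}$ is the $m$th fiber power of the locally split map $X^{[\alpha+e_j]}\to X^{[\alpha]}$. So $X^{[\bullet]}$ is the multisimplicial space of \cite{KM}, and \eqref{E:descent} applies to each of its rows. We denote the differential in the $j$th direction by $d_j$.

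Let $\Cube(X)$ be the category of locally split $n$-cubes over $X$ and maps of cubes which are the identity on $X$. The constant cube is a terminal object. Binary products exist and are the vertexwise fiber products over $X$, because by (S1) a fiber product of corner maps over $X$ is locally split.

Given $S\ne\emptyset$ and a locally split map $V\to X_S$, define a cube $\bX[V]$ by replacing $X_T$ with $X_T\times_{X_S}V$ for every $T\supset S$.

\begin{lem}\label{L:refine}
If $\bX$ is locally split then so is $\bX[V]$. The pullback of $\bX[V]\to\bX$ along a morphism $f:\bX'\to\bX$ is $\bX'[f^*V]$.
\end{lem}

\begin{proof}
The corner map at $T$ is unchanged if $T\not\supset S$. At $S$ it is the composite $V\to X_S\to X_{<S}$. At $T\supsetneq S$ it is the pullback of the old corner map to $X_{<T}\times_{X_S}V$. The second statement holds at each vertex.
\end{proof}

We call $\bX[V]\to\bX$ an \emph{elementary refinement at $S$}. A \emph{refinement} is a finite composite of elementary refinements and isomorphisms. Refinements are closed under composition and pullback.

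\subsection{Multigerbes and connections}

For an $A$-torsor $L$ on $X^{[\alpha]}$, let $d_jL$ be the alternating tensor product of its pullbacks to $X^{[\alpha+e_j]}$. Then $d_j^2L$ has a canonical section, and $d_id_jL=d_jd_iL$.

\begin{defn}[{\cite[\S6]{KM}} for $A=\bbC^*$]
A \emph{multigerbe} on a locally split cube $\bX$ is an $A$-torsor $L$ on $X^{[\two]}$ with sections $s_j$ of $d_jL$, such that $d_js_j$ is the canonical section and $d_is_j=d_js_i$.

Let $P_j$ be a torsor on $X^{[\two-e_j]}$ with such sections in the directions $i\neq j$. In other words, $P_j$ is an $(n-1)$-multigerbe on the face $(X_S)_{S\ni j}$. Then $d_jP_j$ is a multigerbe on $\bX$. A \emph{trivialization} of $L$ consists of $P_1,\dots,P_n$ and an isomorphism of multigerbes
\[
\theta:\bigotimes_j(d_jP_j)^{(-1)^j}\longrightarrow L .
\]
An isomorphism of trivializations is a family of isomorphisms $P_j\to P_j'$ compatible with $\theta$ and $\theta'$.
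\end{defn}

A connection on a torsor $L$ over $Y$ is a map $\nabla:L\to K^1$ of sheaves over $Y$ with $\nabla(\ell+g)=\nabla\ell+\kappa g$ for local sections $g$ of $A$. Its curvature is $F=\kappa\nabla\ell\in K^2(Y)$. Connections pass to pullbacks, inverses and tensor products.

\begin{defn}
A \emph{$K$-connection} on a multigerbe $L$ consists of a connection $\nabla$ with $(d_j\nabla)s_j=0$ for all $j$, and sections $B_T\in K^{n+1-|T|}(X^{[\one+e_T]})$ for $T\subsetneq N$. These must satisfy
\begin{equation}\label{E:conn}
\begin{aligned}
d_jB_T&=0&&(j\in T\subsetneq N),\\
\kappa B_T&=\sum_{j\in T}(-1)^{\#\{i\in T:\,i>j\}}\,d_jB_{T\setminus j}&&(T\subset N),
\end{aligned}
\end{equation}
where $\kappa B_N$ stands for $F$. A \emph{$K$-multigerbe} is a multigerbe with a $K$-connection.
\end{defn}

If $K=A$ there are no extra data. For the Deligne complex $\bbC^*\xrightarrow{d\log}\Omega^1\to\dots\to\Omega^{n+1}$ and $n=1$ we recover Murray's connection and curving. For $n=2$ we obtain 2-forms $B_1$ on $W^{[2,1]}$ and $B_2$ on $W^{[1,2]}$, and a 3-form $B_\emptyset$ on $W$, with
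\[
d_iB_i=0,\qquad F=d_2B_1-d_1B_2,\qquad \kappa B_i=d_iB_\emptyset ,
\]
where $\kappa$ is the exterior derivative.

The objects of $\Mult_n(X;K)$ are pairs $(\bX,L)$ with $\bX\in\Cube(X)$ and $L$ a $K$-multigerbe on $\bX$. A morphism $(\bX',L')\to(\bX,L)$ is a morphism $f:\bX'\to\bX$ with $f^*B_T=B'_T$ for all $T$, together with an isomorphism $L'\to f^*L$ preserving the $s_j$ and $\nabla$. For $K=\bbC^*$ these are the strong morphisms of \cite{KM} over the identity of $X$.

\subsection{The class of a multigerbe}

Consider the complex
\[
C=C(\bX)=\bigoplus_{p\in\bbN_0^n,\ k,q\ge0}I^{k,q}(X^{[\one+p]}),
\]
graded by $|p|+k+q$, with differential
\[
D=\sum_j(-1)^{p_1+\dots+p_{j-1}}d_j+(-1)^{|p|}\kappa+(-1)^{|p|+k}\delta .
\]
Put $\supp p=\{j:p_j>0\}$. Since $D$ decreases neither $k$ nor $\supp p$, the following conditions on the summands define subquotient complexes, all functorial in $\bX$:
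\begin{align*}
C^S&:\ S\cap\supp p=\emptyset,\\
C^S_k&:\ S\cap\supp p=\emptyset\text{ and $k$ is fixed},\\
C_{k,T}&:\ \supp p=T\text{ and $k$ is fixed},\\
R&:\ \supp p=N\ \text{ or }\ k+|\supp p|\ge n+1 .
\end{align*}
Here $C^S$ is a quotient of $C=C^\emptyset$, and $R$ is a subcomplex. Put $Q=C/R$. The filtration of $Q$ by $k+|\supp p|$ is finite, with associated graded complex
\begin{equation}\label{E:grQ}
\operatorname{gr}Q=\bigoplus_{T\neq N,\ k+|T|\le n}C_{k,T}.
\end{equation}

\begin{lem}\label{L:res}
\mbox{}
\begin{enumerate}
\item[(i)] Pullback to $X^{[\one]}$ is a quasi-isomorphism $I(X_S)\to C^S$, natural in $S$ and $\bX$. Likewise $H^m(C_k^S)=H^{m-k}(X_S;K^k)$.
\item[(ii)] Alternating sums of the projections form an exact sequence
\[
0\to C_{k,T}\to E^0\to\dots\to E^{|T|}\to0,\qquad
E^i=\bigoplus_{U\subset T,\ |U|=i}C_k^{(N\setminus T)\cup U}.
\]
Consequently $H^m(C_{k,T})$ has a finite natural filtration whose quotients are subquotients of finite sums of the groups $H^{m-k-|U|}(X_{(N\setminus T)\cup U};K^k)$, $U\subset T$.
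\end{enumerate}
\end{lem}

\begin{proof}
For $j\notin S$, exactness of \eqref{E:descent} allows us to replace the range $\alpha_j\ge1$ by $\alpha_j=0$ without changing the total cohomology. Doing so for each $j\notin S$ in turn proves (i).

For (ii), fix $p$ with $\supp p\subset T$. It contributes to the term indexed by $U$ exactly when $U\subset T\setminus\supp p$. Its contribution to $E^\bullet$ is thus the augmented cochain complex of the simplex on $T\setminus\supp p$. This is exact unless $\supp p=T$, when it consists of a single term in $E^0$. The last assertion follows from (i) and the long exact sequences.
\end{proof}

\begin{prop}\label{P:cocycles}
The complex $R$ vanishes below degree $n$. The groupoid of $K$-multigerbes on $\bX$ is equivalent to the groupoid whose objects are the cocycles $z\in R^{n+1}$, with a morphism $z\to z+Du$ for each $u\in R^n$. The equivalence respects pullbacks and takes sums to tensor products.
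\end{prop}

\begin{proof}
A summand has degree at least $k+|\supp p|$. This gives the first statement and shows that $R^n=I^{0,0}(X^{[\two]})$. It also shows that each element of $R^{n+1}$ has the form
\begin{equation}\label{E:z}
z=(-1)^nc+\sum_j(-1)^{j-1}a_j+(-1)^nb+(-1)^{n+1}\sum_{T\ne N}B_T,
\end{equation}
with $c\in I^{0,1}(X^{[\two]})$, $a_j\in I^{0,0}(X^{[\two+e_j]})$, $b\in I^{1,0}(X^{[\two]})$ and $B_T\in I^{n+1-|T|,0}(X^{[\one+e_T]})$. The signs are chosen so that $Du$ has components $(c,a_j,b,B_T)=(\delta u,d_ju,\kappa u,0)$. The equation $Dz=0$ consists of
\begin{gather*}
\delta c=0,\qquad\delta a_j=d_jc,\qquad d_ja_j=0,\qquad d_ia_j=d_ja_i,\\
\delta b=\kappa c,\qquad d_jb=\kappa a_j,\qquad\delta B_T=0,
\end{gather*}
together with \eqref{E:conn} for $F=-\kappa b$.

Given such a cocycle, let $L$ be the sheaf of local sections $\ell$ of $I^{0,0}$ over $X^{[\two]}$ with $\delta\ell=c$. It is an $A$-torsor, and $d_jL$ is the sheaf of solutions of $\delta m=d_jc$. Put $s_j=a_j$ and $\nabla\ell=\kappa\ell-b$. The first line of equations says that $(L,s_j)$ is a multigerbe. The second says that $\nabla$ takes values in $K^1$, that $(d_j\nabla)s_j=0$, and that the $B_T$ are sections of $K$. The curvature is $-\kappa b$, so we have a $K$-multigerbe.

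An isomorphism between two such torsors is $\ell\mapsto\ell+u$ for a unique $u\in R^n$. It is an isomorphism of $K$-multigerbes exactly when $z'=z+Du$. Hence the functor is fully faithful.

Finally let $L$ be any $K$-multigerbe. Since $H^1(X^{[\two]};I^{0,0})=0$, there is an $A$-equivariant map $\phi:L\to I^{0,0}$. Then $c=\delta\phi(\ell)$ and $b=\kappa\phi(\ell)-\nabla\ell$ are independent of $\ell$. With $a_j=(d_j\phi)s_j$ and the given $B_T$ they form a cocycle, and $\phi$ identifies $L$ with its multigerbe. Compatibility with pullbacks and sums is clear from the construction.
\end{proof}

\begin{defn}
The \emph{class} $G(L)$ is the image of $[z]$ under $H^{n+1}(R)\to H^{n+1}(C)\cong H^{n+1}(X;K)$.
\end{defn}

The class is additive and natural for all maps of cubes. For $K=\bbC^*$ this is the construction of \cite{KM} with an injective resolution in place of \v Cech cochains, so the two classes agree up to the choice of sign convention. No compatible systems of open covers are needed.

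\section{Multigerbes on a fixed cube}\label{S:fixed}
\subsection{Representability of classes}

Fix a locally split cube $\bX$. Until \S\ref{S:conn} we take $K=A$. Let $R_r\subset C$ be the subcomplex where $|\supp p|>n-r$, so that $R=R_1\subset R_2$.

\begin{lem}\label{L:relative}
There are isomorphisms $H^\bullet(C/R_r)\cong H^\bullet(\pa_rX;A)$ and $H^\bullet(R_r)\cong H^\bullet(X,\pa_rX;A)$, compatible with the long exact sequences and with change of $r$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:res}(i) we may compute the homotopy limit from the diagram $S\mapsto C^S$ on the poset $\{|S|\ge r\}$. In each degree this is a finite sum of diagrams indexed by $(p,q)$. Each has a constant value $M$ on the sets $S\subset Z=N\setminus\supp p$ and is zero elsewhere. If $|Z|<r$ the diagram is zero. Otherwise it is the right Kan extension of $M$ from the single object $Z$, so its limit is $M$ and its higher limits vanish. The homotopy limit is therefore the limit, which is $C/R_r$, and the map to it from $C$ is the projection.
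\end{proof}

\begin{thm}\label{T:fixed}
The group of isomorphism classes of multigerbes on $\bX$ is naturally $H^{n+1}(X,\pa X;A)$, and $G$ is the natural map to $H^{n+1}(X;A)$. Each multigerbe has automorphism group $H^n(X,\pa X;A)$.

A class $\gamma\in H^{n+1}(X;A)$ is represented on $\bX$ if and only if it vanishes in $H^{n+1}(\pa X;A)$. The isomorphism classes representing it then form a torsor for the cokernel of $H^n(X;A)\to H^n(\pa X;A)$.
\end{thm}

\begin{proof}
By Proposition~\ref{P:cocycles} the two groups are $H^{n+1}(R)$ and $H^n(R)$. Apply Lemma~\ref{L:relative} and the long exact sequence of $R\to C\to Q$.
\end{proof}

To pass to integer coefficients, suppose the vertices are paracompact Hausdorff, and let $\mathcal O$ be the sheaf of continuous complex functions (smooth ones, for smooth manifolds). It is acyclic on each $X_S$. By Lemma~\ref{L:res}(ii), the complex $C_{0,T}$ for $\mathcal O$ has no cohomology above degree $|T|$. Hence $H^m(\pa_rX;\mathcal O)=0$ for $m>n-r$, and $H^m(X,\pa_rX;\mathcal O)=0$ for $m\ge n+2-r$. The exponential sequence gives
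\begin{equation}\label{E:bockstein}
H^m(X,\pa_rX;\bbC^*)\cong H^{m+1}(X,\pa_rX;\bbZ),\qquad m\ge n+2-r,\quad r=1,2 .
\end{equation}

\begin{rmk}
For $n=2$ the Mayer--Vietoris sequence of $\pa X$ turns the vanishing of $\gamma$ into the two conditions of \cite[\S4.4]{KM}. For general $n$, Lemma~\ref{L:res}(ii) with $T=N$ identifies $R$ with the total complex of the cube $I(X_S)$, up to quasi-isomorphism, and $G$ with the edge map of its spectral sequence. This proves the criterion stated in \cite[\S6]{KM}.
\end{rmk}

\subsection{Classification of trivializations}

Let $\widetilde G(L)\in H^{n+1}(X,\pa_2X;A)$ be the image of the isomorphism class of $L$. It lifts $G(L)$, and equals it if $n=1$.

\begin{thm}\label{T:triv}
A multigerbe $L$ is trivial if and only if $\widetilde G(L)=0$. The isomorphism classes of its trivializations then form a torsor for $H^n(X,\pa_2X;A)$. Moreover
\begin{equation}\label{E:defect}
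\frac{\ker G}{\{\text{trivial multigerbes}\}}\cong
\frac{\img\big(H^n(\pa X;A)\to H^n(\pa_2X;A)\big)}{\img\big(H^n(X;A)\to H^n(\pa_2X;A)\big)} .
\end{equation}
\end{thm}

\begin{proof}
We have $R_2/R=\bigoplus_jC_{0,N\setminus j}$, and $C_{0,N\setminus j}$ is the complex $R$ of the face $(X_S)_{S\ni j}$. By Proposition~\ref{P:cocycles}, whose proof also covers torsors on a $0$-cube, the $P_j$ correspond to cocycles $z_j\in C^n_{0,N\setminus j}$. Regard $z_j$ as an element of $R_2^n$, so that $Dz_j\in R$.

Suppose $z_j$ has components $c$ and $a_i$, $i\ne j$, in the notation of \eqref{E:z} for the face. These enter $z_j$ with the signs $(-1)^{n-1}$ for $c$, $(-1)^{i-1}$ for $i<j$, and $(-1)^i$ for $i>j$. The corresponding signs of $d_j$ in $D$ are $(-1)^{j-1}$, $(-1)^j$ and $(-1)^{j-1}$. So $(-1)^jDz_j$ has components $d_jc$ and $d_ja_i$, and component $0$ in the $j$th direction. Thus $Dz_j$ is the cocycle of $(d_jP_j)^{(-1)^j}$.

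Let $z$ represent $L$. An isomorphism $\theta$ is an element $u\in R^n$ with $z=\sum_jDz_j+Du$. A trivialization is therefore given by an element
\[
w=u+\sum_jz_j\in R_2^n\quad\text{with}\quad Dw=z .
\]
Note that this equation already forces each $z_j$ to be a cocycle modulo $R$. Isomorphisms $P_j\to P'_j$ are given by the components $v_j$ of an element $v\in R_2^{n-1}$. They are compatible with $\theta$ and $\theta'$ when $u'+\sum_j(-1)^jd_jv_j=u$, that is, when $w'=w+Dv$. So trivializations exist exactly when $z$ is exact in $R_2$, and their isomorphism classes form a torsor for $H^n(R_2)$. Lemma~\ref{L:relative} gives the first two statements.

The left side of \eqref{E:defect} is now $\widetilde G(\ker G)$. Since $\ker G$ is the image of $H^n(\pa X;A)$, this is the image of the composite
\[
H^n(\pa X;A)\to H^n(\pa_2X;A)\to H^{n+1}(X,\pa_2X;A).
\]
The kernel of the second map is the image of $H^n(X;A)$.
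\end{proof}

\begin{rmk}
For line bundles on a square of paracompact spaces, \eqref{E:bockstein} and the same exact sequences identify \eqref{E:defect} with
\[
\big(\img H^3(Y_1;\bbZ)\cap\img H^3(Y_2;\bbZ)\big)\big/\img H^3(X;\bbZ),
\]
all images being taken in $H^3(W;\bbZ)$. The argument in \cite[\S4.3]{KM} misses this group because it omits the component of a primitive which has \v Cech degree two on $W$. The group vanishes if $H^3(W;\bbZ)=0$, or if $H^3(X;\bbZ)\to H^3(Y_i;\bbZ)$ is onto for some $i$. These two cases include the based and the free Brylinski--McLaughlin squares of \cite{KM}.
\end{rmk}

\subsection{Existence of connections}\label{S:conn}

We return to a general complex $K$.

\begin{thm}\label{T:conn}
Suppose $H^q(X_S;K^k)=0$ for all $q,k\ge1$ and $S\ne\emptyset$. Let $L$ be a multigerbe on $\bX$, and let $\hat\gamma\in H^{n+1}(X;K)$ lift $G(L)\in H^{n+1}(X;A)$. Then $L$ has a $K$-connection with class $\hat\gamma$.
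\end{thm}

\begin{proof}
Let $C'\subset C$ and $Q'\subset Q$ be the subcomplexes where $k\ge1$. By \eqref{E:grQ}, Lemma~\ref{L:res}(ii) and the hypothesis, $H^{n+1}(Q')=0$. Represent $L$ by a cocycle $z_0\in C/C'$ as in Proposition~\ref{P:cocycles}, and $\hat\gamma$ by a cocycle $w\in C$. After changing $w$ by a coboundary, its $k=0$ component is $z_0$. The image of $w$ in $Q$ is then a cocycle of $Q'$, so $w-Dv\in R$ for some $v\in C'$. The cocycle $w-Dv$ has class $\hat\gamma$ and $k=0$ component $z_0$, so it defines the required connection.
\end{proof}

For the smooth Deligne complex the hypothesis always holds, and $G(L)$ always has a lift, because the $\Omega^k$ are fine. Hence every smooth multigerbe has a connection, and a Deligne class is represented on a given cube exactly when its integral class vanishes on $\pa X$. For the holomorphic Deligne complex the hypothesis holds when the $X_S$, $S\neq\emptyset$, are Stein.

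\section{The category of multigerbes}\label{S:cat}
\subsection{Negligible functors}

For a functor $\mathcal F$ from a small category $\mathcal J$ to abelian groups, let $\Lcolim\mathcal F$ be the bar complex, with terms $\bigoplus_{x_0\to\dots\to x_i}\mathcal F(x_0)$. Write $H_\bullet(\mathcal J;\mathcal F)$ for its homology. If $\eta:u\to v$ is a natural transformation of functors $\mathcal J'\to\mathcal J$, the prism homotopy gives
\begin{equation}\label{E:prism}
u_*=v_*\circ(\mathcal F\eta)_*:H_\bullet(\mathcal J';\mathcal Fu)\to H_\bullet(\mathcal J;\mathcal F).
\end{equation}
We extend $\Lcolim$ to complexes of functors by taking direct sum total complexes. It preserves short exact sequences, quasi-isomorphisms and increasing unions.

Now take $\mathcal J=\Cube(X)^{\mathrm{op}}$. Call a functor, or a complex of functors, \emph{negligible} if its $\Lcolim$ is exact. If two terms of a short exact sequence are negligible, so is the third. A bounded below complex with negligible cohomology functors is negligible, being the union of its truncations $\tau^{\le m}$.

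\begin{lem}\label{L:double}
For $S\ne\emptyset$ and all $k,q\ge0$, the functor $\mathcal F(\bX)=H^q(X_S;K^k)$ is negligible.
\end{lem}

\begin{proof}
Choose $j\in S$ and put $\Phi\bX=\bX[X_{\{j\}}\sqcup X_{\{j\}}]$. The two summands define natural morphisms $\iota_0,\iota_1:\bX\to\Phi\bX$. By (S2), $(\iota_0^*,\iota_1^*):\mathcal F\Phi\to\mathcal F\oplus\mathcal F$ is an isomorphism. So there is a natural map $e:\mathcal F\to\mathcal F\Phi$ with $\iota_0^*e=1$ and $\iota_1^*e=0$. By \eqref{E:prism}, $\iota_0^*$ and $\iota_1^*$ both induce $\Phi_*$ on homology. Composing with $e$ shows that the identity of $H_\bullet(\mathcal J;\mathcal F)$ is zero.
\end{proof}

Call $\mathcal F$ \emph{effaceable} if each element of each $\mathcal F(\bX)$ is killed by a refinement of $\bX$. Since refinements compose, subfunctors, quotients and extensions of effaceable functors are effaceable. An effaceable functor clearly has zero colimit. As $\mathcal J$ is not filtered, the higher homology needs an argument.

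\begin{lem}\label{L:efface}
Every effaceable functor $\mathcal F$ is negligible.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the category whose objects are the refinements $r:\bX'\to\bX$ and whose morphisms are the commutative squares. Let $s,t:\mathcal A\to\Cube(X)$ be the source and target functors, and let $u(\bX)$ be the identity of $\bX$. The groups
\[
\mathcal E(r)=\img\big(r^*:\mathcal F(\bX)\to\mathcal F(\bX')\big)
\]
form a subfunctor of $\mathcal Fs$ with $\mathcal Eu=\mathcal F$. Since $su=1$, the identity of $H_\bullet(\mathcal J;\mathcal F)$ factors through $H_\bullet(\mathcal A^{\mathrm{op}};\mathcal E)$. We show that the latter vanishes.

Refinements can be pulled back, so $t$ is a Grothendieck fibration. Derived left Kan extension along $t^{\mathrm{op}}$ is therefore computed on the fibers. It suffices to prove $H_\bullet(\mathcal A_\bX^{\mathrm{op}};\mathcal E)=0$, where $\mathcal A_\bX$ is the category of refinements of a fixed cube $\bX$ and maps over $\bX$.

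A cycle in this bar complex has finitely many coefficients, each pulled back from an element of $\mathcal F(\bX)$. Choose one refinement $r_0$ of $\bX$ which kills all these elements. Put $v(r)=r\times_\bX r_0$. The projections $v(r)\to r$ form a natural transformation $\eta:1\to v$ of endofunctors of $\mathcal A_\bX^{\mathrm{op}}$, and $\mathcal E\eta$ kills every coefficient of the cycle. By \eqref{E:prism} the cycle is a boundary.
\end{proof}

\begin{prop}\label{P:Q}
If $T\neq N$, then $C_{k,T}$ is negligible and $H^m(C_{k,T})$ is effaceable for $m>k+|T|$. In particular $Q$ is negligible, and $H^m(Q)$ is effaceable for $m>n$.
\end{prop}

\begin{proof}
All the sets $S=(N\setminus T)\cup U$ in Lemma~\ref{L:res}(ii) are nonempty. The complexes $C_k^S$ are negligible by Lemmas~\ref{L:res}(i) and \ref{L:double}, and hence so is $C_{k,T}$. For $q>0$ the functor $H^q(X_S;K^k)$ is effaceable, by (S3) and an elementary refinement at $S$. If $m>k+|T|$, only such $q$ occur in the filtration of $H^m(C_{k,T})$. The statements about $Q$ follow from \eqref{E:grQ}.
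\end{proof}

\subsection{Stable isomorphism}

Suppose $\Lambda_T\in K^{n-|T|}(X^{[\one+e_T]})$, for $T\subsetneq N$, satisfy $d_j\Lambda_T=0$ for all $j\in T$. Then $\Lambda=\sum_T\Lambda_T\in C^n$ has $D\Lambda\in R$. Adding $D\Lambda$ to a cocycle changes only $\nabla$ and the $B_T$, and we call this a \emph{gauge transformation}. For $K=A$ the only one is the identity.

\begin{thm}\label{T:stable}
\mbox{}
\begin{enumerate}
\item[(i)] Each $\gamma\in H^{n+1}(X;K)$ is represented on a refinement of any given locally split cube. If $K=A$ and $\gamma$ vanishes on every $X_{\{j\}}$, the refinement can be chosen to leave these $n$ spaces unchanged.
\item[(ii)] Two $K$-multigerbes over $X$ have the same class if and only if, on some refinement of the product of their cubes, they are isomorphic up to a gauge transformation.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{P:Q} a refinement kills the image of $\gamma$ in $H^{n+1}(Q)$, and $\gamma$ then lifts to $H^{n+1}(R)$. If $K=A$, Lemma~\ref{L:res}(ii) with $T=N$ gives an exact sequence $0\to Q\to\bigoplus_jC^{\{j\}}\to Q''\to0$, where $Q''$ is resolved by $E^2\to\dots\to E^n$. Under the hypothesis of (i), the image of $\gamma$ comes from $H^n(Q'')$. This group is filtered by subquotients of sums of the $H^{n+2-|S|}(X_S;A)$ with $|S|\ge2$, so elementary refinements at these $S$ suffice.

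In (ii) the condition is clearly sufficient. Conversely, if the classes agree, then on the product cube the difference of the two multigerbes comes from $H^n(Q)$. Let $Q_0\subset Q$ be the subcomplex where $k+|\supp p|=n$. By Proposition~\ref{P:Q}, $H^n(Q/Q_0)$ is effaceable. After a refinement the difference therefore comes from $H^n(Q_0)$. Since $Q_0$ begins in degree $n$, this is exactly the group of families $\Lambda$ above.
\end{proof}

For $K=\bbC^*$ and $n=2$, part (ii) is the classification up to stable isomorphism, with passage to a common refinement allowed as it is for gerbes in \cite[\S2.1]{KM}.

\subsection{The homotopy type}

Write $\tau$ for the truncation $\tau^{\le n+1}$. For a complex $B$ in degrees at most $n+1$, let $|B|$ be the simplicial set associated by the Dold--Kan correspondence to the chain complex with $B^{n+1-i}$ in degree $i$. Thus $\pi_i|B|=H^{n+1-i}(B)$. As usual, the \emph{space of $n$-gerbes} on $X$ with coefficients in $K$ is $|\tau I(X)|$.

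We use two standard results on homotopy colimits. By Thomason's theorem \cite{Th}, the nerve of the Grothendieck construction of a diagram of small categories is weakly equivalent to the homotopy colimit of their nerves. By \cite[Prop.~1.4.3.9]{Lu}, the functor $\Omega^\infty$ from connective spectra to spaces preserves homotopy colimits over sifted categories. Hence $\hocolim|B|\simeq|\Lcolim B|$ for a sifted diagram of complexes $B$ as above. A nonempty category with binary coproducts is sifted in this sense, because its diagonal functor is a right adjoint and so is homotopy cofinal.

\begin{thm}\label{T:main}
The nerve of $\Mult_n(X;K)$ is weakly equivalent to $|\tau I(X)|$, compatibly with pullback in $X$. On components the equivalence is $G$, and for every base point
\[
\pi_i\,\Mult_n(X;K)\cong H^{n+1-i}(X;K),\qquad i\ge0 .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{P:cocycles}, $\Mult_n(X;K)$ is equivalent to the Grothendieck construction of the diagram of cocycle groupoids on $\mathcal J=\Cube(X)^{\mathrm{op}}$. The groupoid at $\bX$ has nerve $|\tau R(\bX)|$. Since $\Cube(X)$ has finite products, $\mathcal J$ is sifted. The nerve of $\Mult_n(X;K)$ is therefore weakly equivalent to
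\[
\hocolim_{\mathcal J}|\tau R|\simeq|\Lcolim\tau R| .
\]

We claim that $\tau C/\tau R$ is negligible. Since $\tau R=R\cap\tau C$, this quotient is a subcomplex $Q^\flat$ of $Q$. It equals $Q$ in degrees at most $n$, lies between the coboundaries and the cocycles in degree $n+1$, and vanishes above that. So $H^m(Q/Q^\flat)$ is zero for $m\le n$ and is a quotient of $H^m(Q)$ for $m>n$. By Proposition~\ref{P:Q} and Lemma~\ref{L:efface}, $Q/Q^\flat$ is negligible. Since $Q$ is also negligible, so is $Q^\flat$.

We obtain quasi-isomorphisms
\[
\Lcolim\tau R\longrightarrow\Lcolim\tau C\longleftarrow\Lcolim\tau I(X)\longrightarrow\tau I(X).
\]
The first is given by the claim and the second by Lemma~\ref{L:res}(i). The third is a quasi-isomorphism because $\tau I(X)$ is a constant diagram and $\Cube(X)$, having a terminal object, has contractible nerve. All these maps are compatible with pullback of cubes along maps $X'\to X$, and they take the component of $(\bX,L)$ to $G(L)$.
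\end{proof}

For example, if $X$ is paracompact and $K=\bbC^*$, the category of bigerbes has $\pi_0=H^4(X;\bbZ)$, $\pi_1=H^3(X;\bbZ)$ and $\pi_2=H^2(X;\bbZ)$, while $\pi_3$ is the group of continuous maps $X\to\bbC^*$. Stable isomorphisms, and all the transformations between them, are thus obtained by inverting the strong morphisms in the homotopical sense.

\section{Examples}\label{S:ex}

In this section we work with topological spaces and $K=\bbC^*$, and use \eqref{E:bockstein}.

\subsection{A decomposable bigerbe}\label{S:decomp}

Let $X=S^2$, let $Y_1=Y_2=S^3$ be the Hopf bundle, and let $W=Y_1\times_XY_2$. The decomposable bigerbe $L$ of \cite[\S5.1]{KM} is the pullback of the bimultiplicative line bundle of degree one on $\bbT^2$ by the pair of difference maps $\chi:W^{[2,2]}=Y_1^{[2]}\times_XY_2^{[2]}\to\bbT^2$. The following argument does not use the preceding theory.

\begin{prop}
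This bigerbe has $G(L)=0$ and admits no trivialization.
\end{prop}

\begin{proof}
The class vanishes because $H^4(S^2;\bbZ)=0$. The map $\chi$ has a section, so $c_1(L)\neq0$.

Let $P_1$ be a line bundle on $W^{[1,2]}$ with $d_2P_1$ trivial. Using the point of $Y_1$ to trivialize the fiber of $Y_2$ gives $W^{[1,m]}=S^3\times\bbT^m$, with face maps omitting a circle. Let $t_0,t_1,\dots$ be the degree one classes of the circles. Then $c_1(P_1)=l\,t_0t_1$ for an integer $l$, and
\[
0=c_1(d_2P_1)=l\,(t_1t_2-t_0t_2+t_0t_1)\in H^2(S^3\times\bbT^3;\bbZ).
\]
So $l=0$. By symmetry, any line bundle $P_2$ on $W^{[2,1]}$ with $d_1P_2$ trivial has $c_1(P_2)=0$. Every trivial bigerbe on this square therefore has $c_1=0$.
\end{proof}

\subsection{Spherical multigerbes}\label{S:spherical}

Let $n\ge2$ and let $E\to X$ be a fiber bundle of manifolds with $(n-2)$-connected fiber $Z$. For $S\ne\emptyset$, let $X_S$ be the space of continuous maps from the simplex $\Delta^S$ with vertex set $S$ into a fiber of $E$. Then $X^{[\two]}$ consists of the maps from $\Sigma_\two\cong S^{n-1}$ into a fiber.

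\begin{prop}
This cube is locally split, and its multigerbes are classified by $H^{n+2}(X,E;\bbZ)$. Only the zero class is trivial.
\end{prop}

\begin{proof}
Locally over $X$, the corner map at $S$ is the product of an identity map with the restriction $\operatorname{Map}(\Delta^S,Z)\to\operatorname{Map}(\pa\Delta^S,Z)$. This is a Hurewicz fibration with locally contractible base. It is surjective because $\dim\pa\Delta^S\le n-2$, and so it has local sections.

The vertices are metrizable, and the inclusions of constant maps $E\to X_S$ are homotopy equivalences natural in $S\neq\emptyset$. The posets $\{|S|\ge1\}$ and $\{|S|\ge2\}$ have a greatest element, so are contractible. Hence $\pa_2X\simeq\pa X\simeq E$. Apply Theorems~\ref{T:fixed} and \ref{T:triv}.
\end{proof}

For connected $X$ and $E=X\times S^{n+1}$ the group is $\bbZ$, and $G$ vanishes on it because $E\to X$ has a section. This gives infinitely many nontrivial multigerbes with zero class, for each $n\ge2$.

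\subsection{Product cubes}

Locally split maps $Y_1,\dots,Y_n\to X$ define a \emph{product cube}, in which $X_S$ is the fiber product of the $Y_j$ with $j\in S$. Its homotopy colimit $\pa X$ is the fiberwise join of the $Y_j$. Let $X$ be a connected manifold. Recall that a cohomology class has \emph{category weight} at least $n$ if it vanishes on the $n$-fold fiberwise join of the based path fibration $PX\to X$; see \cite{Ru}.

\begin{prop}
A class $\gamma\in H^{n+2}(X;\bbZ)$ is represented on some product cube of surjective Hurewicz fibrations if and only if it has category weight at least $n$. For $n=2$ this means that its loop class in $H^3(\Omega X;\bbZ)$ vanishes. If $X$ is simply connected and $n\ge3$, it means that $\gamma=0$.
\end{prop}

\begin{proof}
The path space maps over $X$ to any surjective fibration, so by naturality it suffices to take all $Y_j=PX$. The first statement is then Theorem~\ref{T:fixed}. For $n=2$, the map $\pa X\to X$ is equivalent to the evaluation map from the suspension of $\Omega X$. If $X$ is simply connected, the homotopy fiber of $\pa X\to X$ is a join of $n$ connected spaces, so it is $(2n-2)$-connected. Pullback to $\pa X$ is then injective in degrees at most $2n-1$, and $n+2\le2n-1$ for $n\ge3$.
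\end{proof}

\end{document}
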